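\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ve}{\varepsilon}
\newcommand{\CP}{\bC P}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\title[Cyclic actions on contractible $4$-manifolds]
{An Index Obstruction to Cyclic Actions on Contractible $4$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anvari and Hambleton state that a free cyclic action on a Brieskorn sphere
$\Sigma(a,b,c)$ never extends smoothly over a contractible $4$-manifold. We give
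a short proof for all actions on the Casson--Harer, Stern and Fickle examples,
and for actions of order at least $ab$ on any $\Sigma(a,b,c)$. We do not prove
the full statement. We give examples indicating that the two earlier arguments
do not prove it either.
\end{abstract}

\maketitle

\section{Introduction}

Let $a,b,c\geq2$ be pairwise coprime. The Brieskorn sphere
$\Sigma=\Sigma(a,b,c)$ is the link of the singularity $x^a+y^b+z^c=0$. The
weighted circle action makes it a Seifert fibered homology sphere, and the
subgroup $\bZ/m\subset S^1$ acts freely when $m$ is prime to $abc$. Up to
conjugacy there are no other smooth free cyclic actions \cite[Prop.~4.3]{LS}.
Edmonds asked whether these actions can extend smoothly over a contractible
$4$-manifold.

The following triples are listed in \cite{AH} as bounding contractible
manifolds. The first two lines come from Casson and Harer \cite{CH}, and the
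others from Stern \cite{St}. We take $s\geq1$ and all three entries at least $2$.
\begin{equation}\label{eq:list}
\begin{aligned}
&(r,\ rs-1,\ rs+1) && r\text{ even, }s\text{ odd},\\
&(r,\ rs\pm1,\ rs\pm2) && r\text{ odd},\\
&(r,\ rs\pm1,\ 2r(rs\pm1)+rs\mp1) && r\text{ even, }s\text{ odd},\\
&(r,\ rs\pm1,\ 2r(rs\pm1)+rs\pm2) && r\text{ odd},\\
&(r,\ rs\pm2,\ 2r(rs\pm2)+rs\pm1) && r\text{ odd}.
\end{aligned}
\end{equation}
Further examples (see Fickle \cite{Fi}) are
\begin{equation}\label{eq:sporadic}
(2,3,25),\quad(2,7,19),\quad(3,5,19),\quad(2,7,47),\quad(3,5,49).
\end{equation}

Kwasik and Lawson \cite{KL} ruled out smooth extensions for some Casson--Harer
spheres. The main theorem of Anvari and Hambleton \cite{AH} rules them out for
all $\Sigma$ and all $m>1$, by an argument with stratified equivariant instanton
moduli spaces. Baraglia and Hekmati \cite{BH2} gave a second argument, using
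equivariant Seiberg--Witten Floer cohomology.

Our aim was a simpler proof of that theorem. \emph{We reach it only in part.}
What we prove is an explicit bound on $m$. Put
\[
N=abc-ab-ac-bc,\qquad G=\{ibc+jac+kab : i,j,k\in\bZ_{\geq0}\}.
\]
We leave aside $\Sigma(2,3,5)$, which bounds no smooth acyclic manifold, so that
$N>0$. Let $g_-$ be the largest element of $G$ below $N/2$, let $g_+$ be the
smallest element above $N/2$, and set
\[
\nu(a,b,c)=N-g_--g_+ .
\]

\begin{thma}
If a free action of $\bZ/m$ on $\Sigma(a,b,c)$, with $m>1$, extends to a smooth
action on a compact integrally acyclic $4$-manifold, then $m\leq\nu(a,b,c)$.
\end{thma}

\begin{thmb}
A free action of $\bZ/m$ on $\Sigma(a,b,c)$, with $m>1$, has no smooth extension
over an acyclic $4$-manifold, and in particular none over a contractible one, in
each of the following cases:
\begin{enumerate}
\item $m\geq\min(ab,ac,bc)$;
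\item $(a,b,c)$ occurs in \eqref{eq:list} or \eqref{eq:sporadic}.
\end{enumerate}
\end{thmb}

Thus the locally linear extensions constructed in \cite{KL} and \cite{AH} for
these families are not smoothable. On any other Brieskorn sphere, finitely many
orders $m$ remain. One case that we cannot decide is $m=3$ on $\Sigma(2,7,29)$.
The next result shows where the difficulty lies.

\begin{thmc}
The free $\bZ/3$-action on $\Sigma(2,7,29)$ extends smoothly over a compact
$4$-manifold $W'$ with $H_1(W';\bZ)=0$ and intersection form
$\langle1\rangle\oplus\langle1\rangle\oplus\langle1\rangle$. The group permutes
the three generators.
\end{thmc}

Theorem C conflicts with the computation on which the argument of \cite{BH2}
rests. Separately, the configuration of spheres that is said to be impossible at
the end of the proof in \cite{AH} does occur. We explain both points in
Section~\ref{sec:definite}. We know no counterexample to the full statement, and
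we regard it as unsettled.

The proof of Theorem A uses neither instantons nor Floer homology. As in
\cite{AH}, we close up the resolution of the singularity with the acyclic
manifold. On the closed manifold, no character has positive multiplicity in an
equivariant Dirac index (Section~\ref{sec:dirac}). We start at the Wu class,
where the index vanishes, and add one exceptional curve at a time.
Riemann--Roch on a $2$-sphere gives each change in the index
(Section~\ref{sec:spheres}), and a positive multiplicity appears unless
$m\leq\nu$ (Section~\ref{sec:proof}). Section~\ref{sec:families} proves
Theorem B.

The index inequality is due to Baraglia \cite{B1}, who has also used it to study
actions on closed definite manifolds \cite{B2}. Adding curves one at a time is
Laufer's method \cite{La}. The function $\Delta$ below is N\'emethi's \cite{Ne},
and its description by $G$ is due to Can and Karakurt \cite{CK}. The closest
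earlier work is \cite{BH2}, together with the equivariant lattice homology of
Kang, Park and Taniguchi \cite{KPT}.

\section{Equivariant Dirac Operators}\label{sec:dirac}

\noindent\textbf{Conventions.} We write $\pi=\bZ/m$. Actions are smooth and
preserve orientation. For virtual complex representations, $A\leq B$ means that
$B-A$ is an actual representation.

\medskip
Let $\pi$ act on a closed oriented $4$-manifold $X$ with $b_1(X)=0$, preserving
the isomorphism class of a $Spin^c$ structure $\fs$. Fix an invariant metric,
and a connection with harmonic curvature on the determinant line. The lifts of
elements of $\pi$ which preserve this connection form a central extension of
$\pi$ by $S^1$. It splits, since $\pi$ is cyclic. So the action lifts to $\fs$,
and the Dirac operator has an index $\ind_\pi(\fs)\in R(\pi)$, of dimension
$(c_1(\fs)^2-\sign X)/8$.

\begin{theorem}[Baraglia \cite{B1}]\label{thm:dirac}
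If $b_1(X)=b^+(X)=0$, then $\ind_\pi(\fs)\leq0$.
\end{theorem}

\begin{proof}
This is stated in \cite[Theorems 1.4 and 1.6]{B1} for $m$ prime. We recall the
argument, which works for all $m$. Finite-dimensional approximation of the
monopole map \cite[\S\S2, 6]{B1} gives a based $(S^1\times\pi)$-map
\[
f\colon (V\oplus U)^+\longrightarrow(V'\oplus U)^+
\]
which is the identity on $U^+$. Here $S^1$ acts trivially on the real
representation $U$ and by scalars on $V$ and $V'$, and $V-V'=\ind_\pi(\fs)$.
Given a character $\psi$, restrict $f$ to the fixed sets of the subgroup
$\{(\psi(g)^{-1},g)\}$. We get an $S^1$-map
$(V_\psi\oplus U^\pi)^+\to(V'_\psi\oplus U^\pi)^+$, where the subscript denotes
the isotypic part. Pull back the Thom class and restrict it to $(U^\pi)^+$. This
shows that $x^{\dim V_\psi}$ divides $x^{\dim V'_\psi}$ in
$H^*(BS^1)=\bZ[x]$.
\end{proof}

We need one other result from gauge theory, and it involves no group action. Let
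$M$ be the negative definite star-shaped plumbing bounded by $\Sigma$. Its
\emph{Wu class} $w\in H_2(M)$ is the unique characteristic class whose
coefficients in the basis of plumbing spheres are $0$ or $1$. The
Neumann--Siebenmann invariant is $\bar\mu(\Sigma)=(\sign M-w^2)/8$.

\begin{theorem}[Saveliev \cite{Sa}]\label{thm:mu}
If a Seifert fibered homology sphere bounds a smooth acyclic $4$-manifold, then
its $\bar\mu$-invariant is zero.
\end{theorem}

\section{Invariant Spheres in the Resolution}\label{sec:spheres}

Write $(a_1,a_2,a_3)=(a,b,c)$ and $P=abc$. We take $M$ to be the minimal good
resolution of the singularity, with its holomorphic circle action \cite{OW}. The
exceptional curves are invariant $2$-spheres. The central curve $F_0$ is fixed,
with normal weight $\pm1$ and self-intersection $-e$. Three chains of curves are
attached to it. The self-intersections $-b_1,\dots,-b_l\leq-2$ along the $i$-th
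chain are given by the continued fraction $a_i/\omega_i=[b_1,\dots,b_l]$, and
\[
e-\sum_i\frac{\omega_i}{a_i}=\frac1P .
\]
A \emph{divisor} is an integral combination of exceptional curves, and its
\emph{level} is the coefficient of $F_0$. The intersection form is unimodular,
so the canonical class $K$ is a divisor. For $n\in\bZ$ put
\[
\Delta(n)=1+en-\sum_i\lceil n\omega_i/a_i\rceil .
\]

\begin{lemma}\label{lem:chain}
\mbox{}
\begin{enumerate}
\item If $D$ has level $n$, and $D\cdot F\leq0$ for every exceptional curve
$F\neq F_0$, then $1-D\cdot F_0\leq\Delta(n)$.
\item The level of $K$ is $-(N+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_l$ be the $i$-th chain. The continued fraction gives integers
$\alpha_0=a_i>\alpha_1=\omega_i>\dots>\alpha_l=1>\alpha_{l+1}=0$ with
$\alpha_{k-1}+\alpha_{k+1}=b_k\alpha_k$. If $D$ is any divisor of level $n$, and
$x_i$ is its coefficient on $F_1$, then
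\begin{equation}\label{eq:chain}
\sum_{k=1}^l\alpha_k\,D\cdot F_k=n\omega_i-a_ix_i,
\qquad D\cdot F_0=-en+\sum_ix_i .
\end{equation}
In (1) the first sum is at most zero, so $x_i\geq\lceil n\omega_i/a_i\rceil$,
and the claim follows. For $D=K$, adjunction gives
$\sum\alpha_k(b_k-2)=a_i-\omega_i-1$ for the first sum, and $K\cdot F_0=e-2$.
Eliminating the $x_i$ gives $-n/P=1+1/P-\sum1/a_i=(N+1)/P$.
\end{proof}

Now suppose that the action of $\pi\subset S^1$ on $\Sigma$ extends over an
acyclic manifold $W$, and put
\[
X=M\cup_\Sigma(-W).
\]
Then $H_1(X)=0$ and $H_2(X)=H_2(M)$. So $X$ is negative definite, and $\pi$ acts
trivially on its homology.

Let $\fs_0$ be the $Spin^c$ structure on $X$ extending that of the complex
surface $M$. It is invariant, and we choose a lift of the action. Since
$H^1(M)=0$, two lifts over $M$ differ, up to isomorphism, by a character. We may
therefore assume that our lift is the holomorphic one over $M$. For a divisor
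$D$, the equivariant line bundle $\cO(-D)$ has an invariant trivialization away
from the exceptional curves, and we extend it trivially over $-W$. Define
\[
I(D)=\ind_\pi\bigl(\fs_0\otimes\cO(-D)\bigr).
\]
By Theorem~\ref{thm:dirac} and the index formula,
\begin{equation}\label{eq:I}
I(D)\leq0,\qquad\dim I(D)=\tfrac18\bigl((K+2D)^2-\sign M\bigr).
\end{equation}
Let $t$ be the character by which $\pi$ acts on the conormal bundle of $F_0$. It
has order $m$.

\begin{lemma}\label{lem:step}
For every divisor $D$ of level $n$, there is a divisor $D'$ of level $n+1$ with
$I(D')\geq I(D)-\Delta(n)\,t^n$.
\end{lemma}

\begin{proof}
Let $F$ be an exceptional curve. The complex $\cO(-D-F)\to\cO(-D)$ is exact off
$F$, and represents the push-forward of $\cO(-D)|_F$ to $K_\pi(X)$. The
equivariant index commutes with push-forward \cite{AS}, so
\begin{equation}\label{eq:RR}
I(D+F)=I(D)-H^0(F;\cO(-D))+H^1(F;\cO(-D)).
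\end{equation}
If $D\cdot F>0$, then $H^0$ vanishes and $I(D+F)\geq I(D)$.

As long as some $F\neq F_0$ has $D\cdot F>0$, replace $D$ by $D+F$. This keeps
the level and does not decrease $I(D)$. The process stops, because $(K+2D)^2$
does not decrease and the form is negative definite. So we may assume that $D$
is as in Lemma~\ref{lem:chain}(1).

Now take $D'=D+F_0$. The curve $F_0$ is fixed, and $\pi$ acts on the fibres of
$\cO(-D)|_{F_0}$ by $t^n$. By \eqref{eq:RR} and Riemann--Roch,
\[
I(D')=I(D)-(1-D\cdot F_0)\,t^n\geq I(D)-\Delta(n)\,t^n.\qedhere
\]
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

\begin{theorem}\label{thm:sums}
Suppose that the action of $\pi\subset S^1$ on $\Sigma$ extends smoothly over an
acyclic $4$-manifold. Then for all integers $j$ and $k$,
\[
\sum_{\substack{N/2<n\leq k\\ n\equiv j\ (\mathrm{mod}\ m)}}\Delta(n)\ \geq\ 0 .
\]
\end{theorem}

\begin{proof}
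Both $w$ and $K$ are characteristic, so $D_0=(w-K)/2$ is a divisor. By
Lemma~\ref{lem:chain}(2), its level is $(N+1)/2$ or $(N+2)/2$, whichever is an
integer. This is the least integer above $N/2$. Theorem~\ref{thm:mu} and
\eqref{eq:I} give $\dim I(D_0)=0$ and $I(D_0)\leq0$, so $I(D_0)=0$. Applying
Lemma~\ref{lem:step} repeatedly, we reach a divisor $D$ with
\[
0\geq I(D)\geq-\sum_{N/2<n\leq k}\Delta(n)\,t^n .
\]
Now take the multiplicity of $t^j$.
\end{proof}

\begin{lemma}[compare \cite{CK}]\label{lem:G}
We have $\Delta(n)>0$ if and only if $n\in G$. Moreover
$\Delta(N-n)=-\Delta(n)$.
\end{lemma}

\begin{proof}
Every integer has a unique expression $n=qP+\sum y_iP/a_i$ with $0\leq y_i<a_i$,
and $n\in G$ exactly when $q\geq0$. The definition of $\Delta$ gives this
expression, with $y_i=a_i\lceil n\omega_i/a_i\rceil-n\omega_i$ and
$q=\Delta(n)-1$. Since $N=-2P+\sum(a_i-1)P/a_i$, replacing $n$ by $N-n$ replaces
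$q$ by $-2-q$.
\end{proof}

\begin{proof}[The proof of Theorem A]
By \cite{LS} we may assume that $\pi\subset S^1$. Put $k=N-g_-$. Then $k>N/2$,
and $\Delta(k)<0$ by Lemma~\ref{lem:G}. Theorem~\ref{thm:sums}, with $j=k$,
provides an integer $n$ with $N/2<n\leq k-m$ and $\Delta(n)>0$. So $n\in G$, and
$g_+\leq n\leq N-g_--m$.
\end{proof}

\section{Infinite Families of Examples}\label{sec:families}

It remains to estimate $\nu$. This section is elementary arithmetic.

\begin{lemma}\label{lem:families}
Let $c>b$, $s\geq1$ and $\ve=\pm1$. Then $\nu(a,b,c)\leq1$ in each of the
following cases:
\begin{enumerate}
\item[(i)] $a$ is odd, $b=as+\ve$, and $c\equiv b+\ve\pmod{2ab}$;
\item[(ii)] $a$ is odd, $b=as-2\ve$, and $c\equiv b+\ve\pmod{2ab}$;
\item[(iii)] $a$ is even, $s$ is odd, $b=as-\ve$, and
$c\equiv b+2\ve\pmod{2ab}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $E=\{2g-N:g\in G\}$ consists of the numbers
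\[
y=ubc+vac+hab-abc,\qquad u,v,h\text{ odd and positive}.
\]
In (i) and (ii) put $\ell=1$ and $d=2b+a+1+\ve$. In (iii) put $\ell=2$ and
$d=b+2a+1+\ve$. We show that every positive element of $E$ is at least $d-2$,
and that $-d\in E$. Then $2g_+-N\geq d-2$ and $2g_--N\geq-d$, which gives
$\nu\leq1$.

Set $j=a-u$ and $\kappa=jb-va$, so that $y=hab-\kappa c$. Coprimality gives
$\kappa\neq0$. If $\kappa<0$, then $y\geq ab+c\geq d-2$. So assume $\kappa>0$.
Then $0<j<a$, the integers $j$ and $a$ have opposite parity, and
$\kappa\equiv jb+a\pmod{2a}$. Reducing $y$ modulo $2ab$, we find
\begin{equation}\label{eq:z}
\ve y=bz-\ell\kappa=b(z-\ell j)+\ell va,\qquad z\equiv-\ve jb\pmod{2a}.
\end{equation}
In the three cases, $z$ is congruent to $-j$, $2j$ and $a+j$ respectively. In
particular $z\neq0$.

If $z<0$, then $\ve y<0$. If $z>0$, then $z-\ell j$ is at least $2(a-j)$, $j$
and $a-j$ respectively. Hence $\ve y\geq2b+a$ in (i) and (ii), and
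$\ve y\geq b+2a$ in (iii). This proves the lower bound when $\ve=1$.

When $\ve=-1$, a positive $y$ must have $z<0$. Then $-z$ is at least $j$,
$2(a-j)$ and $a-j$ respectively. The congruence for $\kappa$ shows that $\kappa$
is at least $a-j$, $2j-a$ and $j$ respectively. So $y=-bz+\ell\kappa$ is at least
\[
a+j(b-1),\qquad a+2(a-j)(b-1),\qquad 2a+(a-j)(b-2),
\]
and each of these is at least $d-2$.

Finally, the following values of $(j,v,z)$ give $y=-d$ in \eqref{eq:z}.
\[
\begin{array}{c|ccc}
 &\text{(i)}&\text{(ii)}&\text{(iii)}\\ \hline
\ve=1 &(2,\,2s-1,\,-2)&(a-1,\,b-s-1,\,-2)&(a-1,\,b-s-1,\,-1)\\
\ve=-1&(a-1,\,1,\,a+1)&(2,\,1,\,4)&(a-1,\,1,\,2a-1)
\end{array}
\]
In each entry $u$ and $v$ are odd and positive, and the congruence for $z$ makes
$h=(\kappa c-d)/ab$ an odd integer. It is positive because $\kappa c>d$. Indeed,
the first row has $\kappa=a+2,\,a+2,\,a+1$ and $c\geq b+\ell$. The second row
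has $\kappa\geq1$ and $c\geq2ab+b-\ell$.
\end{proof}

\begin{proof}[The proof of Theorem B]
The element $g_-+ab$ lies in $G$, so it is at least $N/2$. Hence
$\nu<N/2-g_-\leq ab$. The same holds for $ac$ and $bc$, and Theorem A gives (1).

For (2), Lemma~\ref{lem:families} covers every triple in \eqref{eq:list}, once
its last two entries are put in increasing order. It also covers $(3,2,25)$, by
case (i). The other four triples have $\nu=1$:
\[
\begin{array}{c|cccc}
(a,b,c)&(2,7,19)&(3,5,19)&(2,7,47)&(3,5,49)\\ \hline
N&81&118&221&328\\
g_-,\ g_+&38,\ 42&57,\ 60&108,\ 112&162,\ 165
\end{array}
\]
Theorem A now excludes every $m>1$.
\end{proof}

\begin{example}
The sphere $\Sigma(3,16,113)$ is the one worked out in \cite{AH}. It has
$N=3229$, $g_-=1596$ and $g_+=1632$, so $\nu=1$.
\end{example}

\section{An Extension over a Definite $4$-Manifold}\label{sec:definite}

Let $Y=\Sigma(2,7,29)$ and $\pi=\bZ/3$. The chains are $[2]$, $[3,2,2]$ and
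$[15,2]$. The Wu class is the sum of three disjoint spheres of squares $-3$,
$-2$ and $-2$, so $\bar\mu(Y)=0$. We have $N=131$, $g_-=58$, $g_+=70$ and
$\nu=3$. The inequalities of Theorem~\ref{thm:sums} all hold for $m=3$: above
$N/2$, the negative values of $\Delta$ equal $-1$ and occur at
$73,75,89,103,117,131$, and each of these is $3$ more than an element of $G$. We
do not know whether $Y$ bounds an acyclic manifold.

\begin{proof}[The proof of Theorem C]
Let $\pi$ act on $B^4\subset\bC^2$ by $\zeta\cdot(x,y)=(\zeta^2x,\zeta y)$. This
is the restriction of the circle action with weights $(2,7)$, and the torus knot
$T=T(2,7)$ is a regular orbit of the circle. Surgery on $T$ with coefficient
$-1/2$ gives $Y$ with its Seifert circle action.

For small $\eta>0$, the map $s\mapsto(s^2,s^7-\eta s)$ is an equivariant
immersion. It gives a disk in $B^4$ whose boundary is equivariantly isotopic to
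$T$. The disk has three positive transverse double points, at $s^6=\eta$, and
they form a free orbit. At each of them take a connected sum with $\CP^2$,
replacing the two sheets by two oppositely oriented punctured lines. We obtain
an invariant embedded disk in $B^4\#3\CP^2$. It is null-homologous, and it is
tangent to the $y$-axis at the origin.

Remove a small ball about the origin. This leaves a free $\pi$-manifold $Z$ and
an invariant annulus $A\subset Z$ from $T$ to an unknot. A neighbourhood of $A$
is an equivariant product $(S^1\times D^2)\times[0,1]$. The Seifert framings at
the two ends agree, because $A$ is null-homologous. Replace the factor
$S^1\times D^2$ by the solid torus of the $-1/2$ surgery, with the free action
that it has in $Y$. The result is a free equivariant cobordism from $S^3$ to
$Y$. At the $S^3$ end the quotient is a union of two solid tori, so the action
there is linear. Cap it off with a ball to obtain $W'$.

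The first homology of $Z-A$ is generated by a meridian, which the surgery kills.
So $H_1(W')=0$, and the Euler characteristic gives $b_2(W')=3$. A line in each
$\CP^2$ meets $A$ algebraically zero times, and can be tubed off $A$. The three
resulting surfaces have the same intersection numbers, with each other and with
their translates, as the lines have in $Z$. They therefore form an orthonormal
basis permuted by $\pi$.
\end{proof}

The manifold $M\cup(-W')$ is negative definite, so Theorem~\ref{thm:dirac} holds
on it just as it does on $X$. An argument for the remaining cases has to
distinguish an acyclic manifold from $W'$.

In the next two remarks, numbering refers to the arXiv versions of \cite{AH} and
\cite{BH2}. We have not compared the proofs in the journal versions.

\begin{remark}
The argument of \cite{BH2} rests on its Corollary~1.6, which asserts that
$\delta^{(3)}_\infty(Y)>\delta(Y)$. Here $\delta(Y)\geq0$, by the Fr{\o}yshov
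inequality for the Wu class of $M$. On the other hand, the sum of the three
generators of $H_2(W')$ is an invariant characteristic class of square
$b_2(W')$. The equivariant Fr{\o}yshov inequality \cite[Theorem~5.3]{BH1},
applied as in the proof of \cite[Proposition~1.12]{BH2}, then gives
$\delta^{(3)}_\infty(Y)\leq\delta^{(3)}_0(Y)\leq0$. These assertions cannot all
hold. The likely cause is the localization in \cite[\S2.2]{BH2}, where only the
generator $U$ of $H^2(BS^1)$ is inverted. This does not discard the points fixed
by the subgroups $\{(\psi(g)^{-1},g)\}\subset S^1\times\pi$ with $\psi\neq1$.
\end{remark}

\begin{remark}
The proof of \cite[Theorem~4.4]{AH} derives its contradiction from three spheres
in a homologically trivial action on a negative definite manifold. One is fixed
and has square $-1$. The other two are disjoint and invariant but not fixed, and
each meets the first once. This configuration exists. The equivariant plumbing
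on the chain $(-2,-1,-3)$ has a fixed middle sphere, and its boundary is $S^3$
with the circle action of weights $(2,3)$. Restrict to $\bZ/5$ and cap off with
a ball. Any correct proof must use the third chain.
\end{remark}

\begin{remark}
A counterexample to the full statement would also be hard to find. Suppose that
an action of prime order $p$ extends over a contractible $W$. Glue
$(W\times S^1)/\pi$ to $\Sigma\times D^2$ by $[x,z]\mapsto(z^{-1}x,z^p)$. The
result is a homotopy $5$-sphere with a pseudofree circle action having four
exceptional orbits, of orders $a,b,c,p$. The Montgomery--Yang conjecture allows
at most three (see \cite{FS}). Its algebraic analogue was proved recently
\cite{JPP}, but to our knowledge the smooth conjecture is open.
\end{remark}

\end{document}
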